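\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfe}{Definition}[section]
\newtheorem{theo}[dfe]{Theorem}
\newtheorem{pro}[dfe]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Harm}{\mathrm{Harm}}

\title{Coherent configurations from Euclidean designs:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Euclidean $t$-designs, due to Neumaier-Seidel (1988), are weighted
analogues of spherical designs on several concentric spheres.
Bannai-Bannai (2009) proved that a Euclidean design with sufficiently
few inner products is a coherent configuration. We prove this theorem
by applying the definition of a design to one polynomial. No harmonic
analysis and no system of linear equations is needed. We also give a
short proof of their description of the Euclidean $4$-designs on two
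concentric spheres with at most two inner products for each pair of
layers. It replaces their elimination of variables and their appeal to
a Diophantine equation by two polynomial identities and one
integrality condition.
\end{abstract}

\section{Introduction}

Delsarte-Goethals-Seidel \cite{DGS} introduced spherical designs and
proved that a spherical $t$-design with $s$ distances is an association
scheme when $t\geq 2s-2$. For antipodal designs $t\geq 2s-3$ suffices
\cite{BB-anti}. Designs on several concentric spheres were introduced
by Neumaier-Seidel \cite{NS}, and Bannai-Bannai \cite{BB} extended both
results to them. Association schemes are then replaced by the coherent
configurations of Higman \cite{H}. Suda \cite{S1,S2} obtained a parallel
theorem for unions of spherical designs. The purpose of this paper is
to simplify the proofs in \cite{BB}.

We begin with notation. Let $n\geq 2$, let $X\subset\R^n$ be finite, and
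let $w$ be a positive function on $X$. Let $S_1,\ldots,S_p$ be the
spheres about the origin which meet $X$, let $r_i\geq 0$ be their radii,
and let $S$ be their union. The sets $X_i=X\cap S_i$ are the
\emph{layers} of $X$. Put $\varepsilon_S=1$ if $0\in X$ and
$\varepsilon_S=0$ otherwise. We write $\Pol_e(\R^n)$ for the polynomials
of degree at most $e$, and $\Pol_e^*(\R^n)$ for those among them with
$f(-z)=(-1)^ef(z)$. Their restrictions to $S$ form the spaces
$\Pol_e(S)$ and $\Pol_e^*(S)$. The harmonic forms of degree $l$ form the
space $\Harm_l$.

\begin{dfe}[\cite{NS}]\label{dfe:design}
$(X,w)$ is a Euclidean $t$-design if
$$\sum_{z\in X}w(z)f(z)=\sum_{i=1}^p w(X_i)\int_{S_i}f
\qquad\mbox{for all } f\in\Pol_t(\R^n).$$
Here $w(X_i)$ is the total weight of $X_i$, and $\int_{S_i}$ is the mean
value over $S_i$.
\end{dfe}

Designs which differ by an orthogonal map, a dilation and a constant
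factor in $w$ are called \emph{similar}.

\begin{theo}[\cite{M,DS}, see also \cite{BBHS}]\label{theo:bound}
A Euclidean $2e$-design satisfies $|X|\geq\dim\Pol_e(S)$. A Euclidean
$(2e+1)$-design satisfies $|X|\geq 2\dim\Pol_e^*(S)-1$ if $e$ is even
and $0\in X$, and $|X|\geq 2\dim\Pol_e^*(S)$ otherwise.
\end{theo}

\begin{dfe}
A design attaining the bound of Theorem \ref{theo:bound} is called tight
on $p$ concentric spheres.
\end{dfe}

For layers $X_\lambda,X_\mu\neq\{0\}$ put
$$A(X_\lambda,X_\mu)=\left\{\frac{x\cdot y}{r_\lambda r_\mu}\ \Big|\
x\in X_\lambda,\ y\in X_\mu,\ x\neq y\right\},\qquad
s_{\lambda,\mu}=|A(X_\lambda,X_\mu)|.$$
Divide $X\times X$ into classes according to the triple
$(\|x\|,\|y\|,x\cdot y)$. The diagonal is a union of classes, and the
transpose of a class is a class. So these classes form a coherent
configuration exactly when, for every layer $X_\nu$ and all real $a,b$,
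the size of
\begin{equation}\label{equ:Z}
Z=\{z\in X_\nu\mid x\cdot z=a,\ y\cdot z=b\}
\end{equation}
depends only on the class of $(x,y)$. We then say that $X$ has the
structure of a coherent configuration.

The next four theorems are due to Bannai-Bannai, and we keep the
numbering of \cite{BB}. The first is the main theorem, and the other
three are its applications.

\begin{theo}\label{theo:main}
Let $(X,w)$ be a Euclidean $t$-design on $p$ concentric spheres, with
$w$ equal to a constant $w_\nu$ on each layer $X_\nu$. Suppose that one
of the following holds, where $\lambda,\nu,\mu$ range over the layers
other than $\{0\}$.
\begin{enumerate}
\item[\rm(1)] $s_{\lambda,\nu}+s_{\nu,\mu}\leq t-2(p-\varepsilon_S-2)$
for all $\lambda,\nu,\mu$.
\item[\rm(2)] $X=-X$, and
$s_{\lambda,\nu}+s_{\nu,\mu}-\delta_{\lambda,\nu}-\delta_{\nu,\mu}
\leq t-2(p-\varepsilon_S-2)$ for all $\lambda,\nu,\mu$.
\end{enumerate}
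Then $X$ has the structure of a coherent configuration.
\end{theo}

\begin{theo}\label{theo:tight}
For $t\geq 2$, every tight $t$-design on $2$ concentric spheres has the
structure of a coherent configuration.
\end{theo}

\begin{theo}\label{theo:four}
Let $(X,w)$ be a Euclidean $4$-design on $2$ concentric spheres with
$0\notin X$. Suppose that $w$ is constant on each layer and that
$s_{\lambda,\mu}\leq 2$ for all $\lambda,\mu$. Then $X$ has the
structure of a coherent configuration, and $s_{1,2}=2$. Moreover, either
$(X,w)$ is tight, with $|X|=\binom{n+2}{2}$, or it is similar to a design
with $r_1=w_1=1$, $r_2\neq 1$ and one of the following sets of
parameters.
\begin{enumerate}
\item[\rm(i)] $n=2$, $X_1=\{(\pm\frac1{\sqrt2},\pm\frac1{\sqrt2})\}$,
$X_2=\{(\pm r_2,0),(0,\pm r_2)\}$ and $w_2=r_2^{-4}$.
\item[\rm(ii)] $n=(2k-1)^2-4$ for an integer $k\geq 2$, and
\begin{align*}
|X_1|&=2(2k+1)(k-1)^3,&
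A(X_1,X_1)&=\left\{\tfrac{k-2}{k(2k-3)},\,-\tfrac1{2k-3}\right\},\\
|X_2|&=2k^3(2k-3),&
A(X_2,X_2)&=\left\{\tfrac1{2k+1},\,-\tfrac{k+1}{(k-1)(2k+1)}\right\},\\
w_2&=\tfrac{(2k+1)^2(k-1)^4}{(2k-3)^2k^4}\,r_2^{-4},&
A(X_1,X_2)&=\left\{\tfrac1{\sqrt n},\,-\tfrac1{\sqrt n}\right\}.
\end{align*}
The intersection numbers are polynomials in $k$ (see the Appendix).
\end{enumerate}
\end{theo}

\begin{theo}\label{theo:lift}
There is a Euclidean $4$-design in $\R^n$ with the parameters {\rm(ii)}
if and only if there is a tight spherical $4$-design on
$S^n\subset\R^{n+1}$.
\end{theo}

\noindent{\bf Remark:}
The proof of Theorem \ref{theo:main} in \cite{BB} multiplies
characteristic matrices and applies the addition formula. It then
inverts one linear system for the radii and another for the inner
products, and repeats the computation in the antipodal case. Suda
\cite{S1} also solves a linear system, following
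\cite[Theorem 7.4]{DGS}. We use a single polynomial which is the
indicator function of (\ref{equ:Z}) outside at most five points, and we
compare two pairs $(x,y)$ by an orthogonal map. No sum has to be
evaluated, and (1) and (2) are proved together. The two ingredients are
old. Orthogonal invariance is the characterization of designs in
\cite{NS}. Counting points on one sphere with an interpolation
polynomial is a standard device, used for valencies in
\cite[\S2]{GN}, for example.

\medskip\noindent{\bf Remark:}
For Theorem \ref{theo:four}, the proof in \cite{BB} treats a simplex
layer separately, eliminates variables from nine polynomial equations,
and quotes a result of Kaneko on squares of the form $n(n+1)(n+4)$.
Proposition \ref{pro:dichotomy} below replaces these steps. It uses
polynomials vanishing at all points but one, in the manner of
Koornwinder \cite{K}. From \cite{BB} we keep the idea of trapping the
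square of the Larman-Rogers-Seidel ratio \cite{LRS} in a short interval,
and the construction used for Theorem \ref{theo:lift}. The feasible
parameters of tight $4$-designs and the computer search in
\cite[Theorem 1.8]{BB} are not treated here.

\medskip
In \S2 we collect the elementary facts which we need. Theorems
\ref{theo:main} and \ref{theo:tight} are proved in \S3, and Theorems
\ref{theo:four} and \ref{theo:lift} in \S4. In \S5 we observe that the
hypothesis of Theorem \ref{theo:main} can be weakened.

\section{Basic facts on Euclidean and spherical designs}

The right hand side in Definition \ref{dfe:design} is invariant under
$O(n)$. Hence a Euclidean $t$-design satisfies
\begin{equation}\label{equ:inv}
\sum_{z\in X}w(z)f(z)=\sum_{z\in X}w(z)f(\tau^{-1}z)
\qquad(f\in\Pol_t(\R^n),\ \tau\in O(n)).
\end{equation}
Conversely, averaging (\ref{equ:inv}) over $\tau$ gives the definition.
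Adding or deleting the origin does not affect (\ref{equ:inv}). The proof
of Theorem \ref{theo:main} uses only (\ref{equ:inv}).

The remaining facts are for \S4. For a unit vector $x$, the first four
powers of $x\cdot z$ have the means $0$, $\frac1n$, $0$,
$\frac3{n(n+2)}$ over $S^{n-1}$. The formula for fourth moments also
gives
\begin{equation}\label{equ:moment}
\int_{S^{n-1}}(x\cdot z)^2q(z)=\frac{2q(x)}{n(n+2)}
\qquad(x\in\R^n,\ q\in\Harm_2).
\end{equation}

A spherical $2$-design $Y\subset S^{n-1}$ with $N$ points satisfies
$\sum y=0$ and $\sum y\,{}^ty=\frac NnI$. So its Gram matrix annihilates
the all-one vector $\mathbf 1$, and on $\mathbf 1^\perp$ it has the
eigenvalues
\begin{equation}\label{equ:gram}
\frac Nn\ \mbox{ with multiplicity } n,\qquad
0\ \mbox{ with multiplicity } N-n-1.
\end{equation}
In particular $N\geq n+1$. If $N=n+1$, the Gram matrix is
$\frac Nn(I-\frac1NJ)$, and $Y$ is a regular simplex.

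\section{Euclidean designs which are coherent configurations}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $(x,y)$ and $(x',y')$ be pairs in $X_\lambda\times X_\mu$ with
$x\cdot y=x'\cdot y'$. Fix $\nu,a,b$, and let $Z$ and $Z'$ be the
corresponding sets (\ref{equ:Z}). We show that $|Z|=|Z'|$. This is clear
if $X_\nu=\{0\}$ or $x=y=0$. If only one of $x,y$ is zero, its condition
in (\ref{equ:Z}) is void or impossible, so we may replace it by a second
copy of the other condition. Thus we assume that none of the three
layers is $\{0\}$.

Let $E=\{1\}$ in case (1) and $E=\{1,-1\}$ in case (2). Choose
$\tau\in O(n)$ with $\tau x=x'$ and $\tau y=y'$, and put
$$T=Ex\cup Ey\cup(X\cap\{0\}),\qquad T'=\tau T.$$
Both sets lie in $X$. The map $\tau:T\to T'$ preserves weights and takes
$Z\cap T$ onto $Z'\cap T'$. It remains to compare $Z\setminus T$ with
$Z'\setminus T'$. Put
$$A=\{u\cdot z\mid u\in X_\lambda,\ z\in X_\nu\setminus Eu\},\qquad
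B=\{u\cdot z\mid u\in X_\mu,\ z\in X_\nu\setminus Eu\}.$$
In both cases the hypothesis says that
$|A|+|B|\leq t-2(p-\varepsilon_S-2)$. If $a\notin A$ or $b\notin B$, then
$Z\setminus T$ and $Z'\setminus T'$ are empty. Otherwise let
\begin{equation}\label{equ:f}
f(z)=\prod_{r_i\neq 0,\,r_\nu}\frac{\|z\|^2-r_i^2}{r_\nu^2-r_i^2}
\prod_{\alpha\in A\setminus\{a\}}\frac{x\cdot z-\alpha}{a-\alpha}
\prod_{\beta\in B\setminus\{b\}}\frac{y\cdot z-\beta}{b-\beta}.
\end{equation}
Its degree is $2(p-\varepsilon_S-1)+|A|+|B|-2\leq t$. On $X\setminus T$
it is the indicator function of $Z$. The polynomial $f\circ\tau^{-1}$ is
the same product formed with $x',y'$, so on $X\setminus T'$ it is the
indicator function of $Z'$. Hence (\ref{equ:inv}) reads
$$w_\nu|Z\setminus T|+\sum_{z\in T}w(z)f(z)
=w_\nu|Z'\setminus T'|+\sum_{z\in T'}w(z)f(\tau^{-1}z).$$
The two sums agree term by term, and so
$|Z\setminus T|=|Z'\setminus T'|$.
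\end{proof}

To deduce Theorem \ref{theo:tight} we need the following known
properties of tight designs (see \cite{M,BBHS},
\cite[Lemma 1.10]{BB-tight} and \cite[Lemma 1.7]{B}). We include a proof
for completeness. It rests on the usual reproducing kernel, and on
multiplication by a linear form as in M\"oller's bound.

\begin{pro}\label{pro:tight}
Let $(X,w)$ be a tight $t$-design on one or two concentric spheres, with
$t\geq 2$ and $0\notin X$. Then $w$ is constant on each layer. If $t=2e$,
then $s_{\lambda,\mu}\leq e$. If $t=2e+1$, then $X=-X$ and
$s_{\lambda,\mu}-\delta_{\lambda,\mu}\leq e$.
\end{pro}

\begin{proof}
Let $V=\Pol_e(S)$ if $t=2e$, and $V=\Pol_e^*(S)$ if $t=2e+1$. Give $V$
the inner product $\sum_iw(X_i)\int_{S_i}fg$, and give $\R^X$ the inner
product $\sum_zw(z)f(z)g(z)$. Restriction embeds $V$ isometrically in
$\R^X$. For $t=2e$, tightness says that $V=\R^X$.

For $t=2e+1$, tightness says that $\dim V=|X|/2$. The space
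$V'=\Pol^*_{e+1}(\R^n)|_X$ is orthogonal to $V$, because odd polynomials
have mean zero. It contains $\ell V$ for every linear form $\ell$. Fix
$\ell$ without zeros on $X$. Then $V'=V^\perp=\ell V$, so $V$ and $V'$
are closed under multiplication by $\ell'/\ell$ for every linear form
$\ell'$. These ratios separate the lines $L$ through the origin. Hence
$V$ and $V'$ split as direct sums over the sets $L\cap X$, and
$\dim V'|_{L\cap X}=|L\cap X|/2$. On the other hand, $V'|_{L\cap X}$ is
spanned by $u^{e+1},u^{e-1},\ldots$, where $u$ is a coordinate on $L$.
Since $e\geq1$ and $p\leq2$, its dimension is the number of norms
occurring in $L\cap X$. So each of these norms occurs twice, and $X=-X$.
By dimension, $V$ and $V'$ are now the spaces of all even and of all odd
functions on $X$, in some order. Their orthogonality gives $w(-x)=w(x)$.

Let $\Phi(x,y)$ be the reproducing kernel of $V$, and let $\delta_x$ be
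the indicator function of $x\in X$. As a function on $X$, we have
$$\Phi(x,\cdot)=\frac{\delta_x}{w(x)}\quad(t=2e),\qquad
\Phi(x,\cdot)=\frac{\delta_x+(-1)^e\delta_{-x}}{2w(x)}\quad(t=2e+1).$$
The space $V$ is the orthogonal sum of $\Harm_e$ and of radial multiples
of the spaces $\Harm_l$ with $l<e$. By the addition formula
\cite[Theorem 3.3]{DGS}, the restriction of $\Phi$ to
$S_\lambda\times S_\mu$ is therefore a polynomial of degree exactly $e$
in $x\cdot y$. Taking $y=x$ shows that $w$ is constant on each layer.
The inner products to be counted are zeros of this polynomial, so there
are at most $e$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:tight}]
Suppose first that $0\in X$. Deleting the origin from $S$ lowers
$\dim\Pol_e(S)$ and $\dim\Pol_e^*(S)$ by at most one, and does not lower
the latter when $e$ is odd. So the bound of Theorem \ref{theo:bound}
drops by at most one, and $X\setminus\{0\}$ is tight on one sphere. Thus
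Proposition \ref{pro:tight} applies to $X\setminus\{0\}$ whether or not
$0\in X$. Since $2e\leq t\leq t-2(p-\varepsilon_S-2)$, Theorem
\ref{theo:main} applies to $X$.
\end{proof}

\section{Euclidean $4$-designs on two concentric spheres}

\subsection{Proof of Theorem \ref{theo:four}}

Theorem \ref{theo:main} shows that $X$ has the structure of a coherent
configuration. Put $N_i=|X_i|$ and $Y_i=r_i^{-1}X_i\subset S^{n-1}$. Let
$\Delta_i(f)$ be the mean of $f$ over $Y_i$ minus its mean over
$S^{n-1}$. The design condition says that
\begin{equation}\label{equ:layers}
w_1N_1r_1^l\Delta_1(f)+w_2N_2r_2^l\Delta_2(f)=0
\end{equation}
for every form $f$ of degree $l\leq4$. For $l\leq 2$ we may apply this to
both $f$ and $\|z\|^2f$. Since $r_1\neq r_2$, it follows that $Y_1$ and
$Y_2$ are spherical $2$-designs. By the case $l=3$, either both are
spherical $3$-designs or neither is.

For $x\in Y_1$, the function $x\cdot z$ has mean $0$ and mean square
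$1/n$ on $Y_2$. So it is not constant, and $s_{1,2}=2$. The next two
propositions complete the proof.

\begin{pro}\label{pro:dichotomy}
If $Y_1$ and $Y_2$ are not spherical $3$-designs, then $(X,w)$ is tight
and $|X|=\binom{n+2}{2}$.
\end{pro}

\begin{proof}
By Theorem \ref{theo:bound}, for tightness it is enough to show that
every $\delta_x$ $(x\in X)$ is the restriction of a polynomial of degree
at most $2$. By symmetry we may take $x\in X_1$. Let $\gamma,\gamma'$ be
the two inner products between points of $X_1$ and points of $X_2$. For
any constant $c$, the polynomial
$$F_x(z)=(x\cdot z-\gamma)(x\cdot z-\gamma')+c\,(\|z\|^2-r_2^2)$$
vanishes on $X_2$. On $X_1\setminus\{x\}$ the function $x\cdot z$ takes
at most two values, so $F_x$ agrees there with an affine function of
$x\cdot z$. Choose $c$ to cancel its constant term. Then
$$F_x(z)=a\,\delta_x(z)+b\,(x\cdot z)\qquad(z\in X_1),$$
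where $a,b,c$ do not depend on $x$, and where we take $b=0$ if
$s_{1,1}=1$.

Apply Definition \ref{dfe:design} to $F_xq$ with $q\in\Harm_2$. On each
sphere, $F_x$ differs from $(x\cdot z)^2$ by an affine function, which is
orthogonal to $q$. So (\ref{equ:moment}) gives a constant $\kappa>0$,
independent of $x$ and $q$, such that
\begin{equation}\label{equ:key}
(\kappa-a)\,q(x)=b\sum_{z\in X_1}(x\cdot z)\,q(z)
\qquad(x\in X_1,\ q\in\Harm_2).
\end{equation}
Suppose that $b\neq0$, so that $s_{1,1}=2$.

If $\kappa=a$, the sum in (\ref{equ:key}) vanishes. Since $X_1$ spans
$\R^n$, the forms $(x\cdot z)q(z)$ and $(x\cdot z)\|z\|^2$ span all cubic
forms. Hence $Y_1$ is a $3$-design, contrary to assumption.

If $\kappa\neq a$, then (\ref{equ:key}) shows that each $q\in\Harm_2$
agrees on $X_1$ with a linear form. So every polynomial of degree at most
$2$ is affine on $X_1$. As $s_{1,1}=2$, each $\delta_x$ is on $X_1$ a
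quadratic polynomial in $x\cdot z$. Thus all functions on $X_1$ are
affine, and $N_1\leq n+1$. Then $Y_1$ is a regular simplex, contrary to
$s_{1,1}=2$.

Therefore $b=0$. Now (\ref{equ:key}) gives $a=\kappa$, and
$\delta_x=F_x/\kappa$ on $X$, as required. Finally
$\dim\Pol_2(S)=\binom{n+2}{2}$, because no nonzero polynomial of degree
at most $2$ vanishes on both spheres.
\end{proof}

\begin{pro}\label{pro:three}
If $Y_1$ and $Y_2$ are spherical $3$-designs, then $(X,w)$ is similar to
a design with the parameters {\rm(i)} or {\rm(ii)}.
\end{pro}

\begin{proof}
We express all parameters through the numbers
$$g_i=\frac{2(N_i-n-1)}{n-1}\geq0\qquad(i=1,2).$$

\noindent{\bf Inner products.}
Let $A(X_1,X_2)=\{\gamma,\gamma'\}$. Fix $x$ in one of $Y_1,Y_2$, and put
$u=x\cdot z$. Averaging $(u-\gamma)(u-\gamma')$ and
$u(u-\gamma)(u-\gamma')$ over the other gives $\gamma\gamma'=-1/n$ and
$\gamma+\gamma'=0$. So $A(X_1,X_2)=\{\pm1/\sqrt n\}$. The two signs occur
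equally often, since $u$ has mean $0$. Hence $N_1$ and $N_2$ are even.

Next let $x\in Y_i$, and let $P(u)=u^2-\sigma u+\pi$ vanish on
$A(X_i,X_i)$. Summing $P(u)$ and $uP(u)$ over $Y_i$ gives
$$N_i\left(\tfrac1n+\pi\right)=P(1)=-\tfrac1nN_i\sigma.$$
Substituting these in $P(1)=1-\sigma+\pi$, we get $ng_iP(1)=2N_i$. Hence
$g_i>0$ and
\begin{equation}\label{equ:P}
P(u)=u^2+\frac2{g_i}u+\frac{2-g_i}{ng_i}.
\end{equation}
Since $P$ is uniquely determined, $s_{i,i}=2$.

\medskip\noindent{\bf The condition of degree $4$.}
Let $x\in Y_i$ and $L(u)=u^2-\frac1n$. The form
$f(z)=\big((x\cdot z)^2-\frac1n\|z\|^2\big)^2$ equals $L(u)^2$ on the
unit sphere, and it vanishes on the other set $Y_j$. On the $3$-design
$Y_i$, the function $L$ is orthogonal to the affine function $L-P$. So
the mean of $f$ over $Y_i$ is that of $LP$, namely
$$\frac{L(1)P(1)}{N_i}=\frac{2(n-1)}{n^2g_i}.$$
Its mean over $S^{n-1}$ is
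$\frac3{n(n+2)}-\frac1{n^2}=\frac{2(n-1)}{n^2(n+2)}$. With
$m_i=w_iN_ir_i^4$, equation (\ref{equ:layers}) becomes
$m_i/g_i=(m_1+m_2)/(n+2)$ for $i=1,2$. Therefore
\begin{equation}\label{equ:g}
g_1+g_2=n+2,\qquad \frac{w_2r_2^4}{w_1r_1^4}=\frac{g_2N_1}{g_1N_2}.
\end{equation}
If $n=2$, the $g_i$ are positive even integers, so $g_1=g_2=2$. Then
$N_i=4$ and $P(u)=u(u+1)$. The layers are squares at an angle of
$45^\circ$, and we have (i). From now on let $n\geq3$.

\medskip\noindent{\bf Integrality.}
Number the layers so that $g=g_2\geq g_1$. Then $\frac{n+2}2\leq g<n+2$.
Let $\alpha>\alpha'$ be the inner products in $Y_2$, and put
$$k=\frac{1-\alpha'}{\alpha-\alpha'}>1,\qquad
K=2k-1=\frac{2-\alpha-\alpha'}{\alpha-\alpha'}.$$
The Gram matrix of $Y_2$ is
$(1-\alpha')I+(\alpha-\alpha')\Gamma+\alpha'J$ with a $(0,1)$-matrix
$\Gamma$. By (\ref{equ:gram}), $\Gamma$ preserves the rational subspace
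$\mathbf 1^\perp$ and has two eigenvalues there. One is $-k$, with
multiplicity $N_2-n-1$, and the other has multiplicity $n$. The
multiplicities differ because $N_2$ is even, so the eigenvalues are not
algebraically conjugate. Thus $k$ is a rational algebraic integer, and
$K\geq3$ is an odd integer.

Put $D=(g-1)^2+n-1$. By (\ref{equ:P}),
\begin{equation}\label{equ:K}
\begin{split}
K^2=\frac{n(g+1)^2}{D}&=n+3+\frac{(3g-n)(n+2-g)}{D}\\
&=n+4+\frac{n+4-(2g-n-2)^2}{D}.
\end{split}
\end{equation}
Since $D\geq\frac{n^2}4+n-1$, we obtain
$$n+3<K^2\leq n+4+\frac{4(n+4)}{n^2+4n-4}.$$
For $n=3$ this interval contains no odd square. For $n=4$ it forces
$K=3$, and then $g=2$ or $g=\frac{16}5$. Both are impossible, as $g\geq3$
and $3g$ is an integer. For $n\geq5$ the last fraction is less than $1$,
so $K^2=n+4$, that is, $n=(2k-1)^2-4$.

Now (\ref{equ:K}) gives $2g_2-n-2=K$, and with (\ref{equ:g}) we find
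$$g_1=k(2k-3),\qquad g_2=(2k+1)(k-1).$$
Since $(2g_1-n-2)^2=n+4$ as well, the identity (\ref{equ:K}) for $Y_1$
gives the same ratio $K$. Hence the inner products in $Y_i$ are
$\big(-1\pm(g_i+1)/K\big)/g_i$, where $(g_1+1)/K=k-1$ and
$(g_2+1)/K=k$. The sizes are $N_i=n+1+\frac12(n-1)g_i$, and the weights
are given by (\ref{equ:g}). These are the parameters (ii).
\end{proof}

\subsection{Proof of Theorem \ref{theo:lift}}

We use the following result of \cite{DGS}. A subset of $S^n$ with
$(n+1)(n+4)/2$ points is a spherical $4$-design if and only if it is a
$2$-distance set. It is then called tight, and its inner products are
$(-1\pm\sqrt{n+4})/(n+3)$.

Given a design with the parameters (ii), put $h_1=-\frac1{2k-2}$ and
$h_2=\frac1{2k}$. Take the pole $(0,\ldots,0,1)$ and the points
$$\Big(\sqrt{1-h_i^2}\;y,\ h_i\Big)\qquad(y\in Y_i,\ i=1,2).$$
Substituting the values in (ii) shows that every inner product between
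two of these points is $h_1$ or $h_2$. By (\ref{equ:g}) their number is
$N_1+N_2+1=(n+1)(n+4)/2$. So they form a tight spherical $4$-design.

Conversely, take a tight spherical $4$-design on $S^n$ containing the
pole. The last coordinate $h$ of any other point is one of two values,
whose absolute values are distinct and less than $1$. Both values occur,
since a polynomial $(1-h)(h-c)^2$ has positive mean and cannot vanish on
the design. Delete the pole and project to $\R^n$. The image $X$, with
$w\equiv1$, satisfies (\ref{equ:inv}) for $t=4$. It lies on two spheres
of positive radii, and $s_{\lambda,\mu}\leq2$. As
$|X|=\binom{n+2}2+n$, it is not tight. Case (i) of Theorem
\ref{theo:four} has nonconstant weight, so $X$ is similar to a design
with the parameters (ii). Its layers are spherical $3$-designs by
Proposition \ref{pro:dichotomy}. Hence, by (\ref{equ:layers}), $r_2$ may
be given any positive value other than $r_1$, provided that $w_2r_2^4$ is
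kept fixed. \qed

\section{A further remark}

The proof of Theorem \ref{theo:main} gives slightly more. Number the
layers other than $\{0\}$ as $X_1,\ldots,X_q$ in any order, where
$q=p-\varepsilon_S$. Then the bound $t-2(q-2)$ in (1) and (2) may be
replaced by $t-2(q-\nu-1)$, which is larger for every $\nu>1$.

Indeed, use induction on $\nu$, and keep in (\ref{equ:f}) only the radial
factors with $i>\nu$. The degree is again at most $t$. On a layer $X_i$
with $i<\nu$, the value of $f$ depends only on $x\cdot z$ and
$y\cdot z$. By induction, such a layer contributes equally to the two
sides of (\ref{equ:inv}), and the rest of the proof is unchanged.

\section{Appendix}

We record the intersection numbers for the parameters (ii). Replace each
point by the corresponding unit vector. Call two distinct points
\emph{adjacent} if their inner product is the larger of the two values
possible for their layers. Let $x\in Y_\lambda$ and $y\in Y_\mu$. Let
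$a>a'$ be the elements of $A(X_\lambda,X_\nu)$, and let $b>b'$ be those
of $A(X_\nu,X_\mu)$. Summing $(x\cdot z-a')(y\cdot z-b')$ over the
$2$-design $Y_\nu$ shows that the number $M_\nu$ of common neighbours of
$x$ and $y$ in $Y_\nu$ satisfies
$$(a-a')(b-b')M_\nu=N_\nu\Big(\frac{x\cdot y}n+a'b'\Big)
-\sum_{z\in\{x,y\}\cap Y_\nu}(x\cdot z-a')(y\cdot z-b').$$
With $\theta=k^2-k-1$, this gives the following table.
$$\begin{array}{c|c|c|c}
(\lambda,\mu)&x,y&M_1&M_2\\ \hline
(1,1)&\mbox{equal}&k^3(2k-3)&k^3(2k-3)\\
&\mbox{adjacent}&k(k+1)\theta&k^2\theta\\
&\mbox{nonadjacent}&k^3(k-1)&k^3(k-2)\\ \hline
(2,2)&\mbox{equal}&(2k+1)(k-1)^3&k(2k+1)\theta\\
&\mbox{adjacent}&(k+1)(k-1)^3&k(k+1)(k^2-3)\\
&\mbox{nonadjacent}&(k-1)^2\theta&k(k+1)\theta\\ \hline
(1,2)&\mbox{adjacent}&k^2\theta&k(k+1)\theta\\
&\mbox{nonadjacent}&k^2(k-1)^2&k^2\theta
\end{array}$$
The rows with $x=y$ give the valencies. All other intersection numbers
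follow from the table and from $N_1,N_2$ by inclusion and exclusion, so
they too are polynomials in $k$.

\begin{thebibliography}{99}

\bibitem{BB-tight} Ei. Bannai and Et. Bannai,
On Euclidean tight 4-designs,
J. Math. Soc. Japan 58 (2006), 775--804.

\bibitem{BB-anti} Ei. Bannai and Et. Bannai,
On antipodal spherical $t$-designs of degree $s$ with $t\geq 2s-3$,
arXiv:0802.2905.

\bibitem{BB} Ei. Bannai and Et. Bannai,
Euclidean designs and coherent configurations,
Contemp. Math. 531 (2010), 59--93; arXiv:0905.2143.

\bibitem{BBHS} Ei. Bannai, Et. Bannai, M. Hirao and M. Sawa,
Cubature formulas in numerical analysis and Euclidean tight designs,
European J. Combin. 31 (2010), 423--441.

\bibitem{B} Et. Bannai,
On antipodal Euclidean tight $(2e+1)$-designs,
J. Algebraic Combin. 24 (2006), 391--414.

\bibitem{DGS} P. Delsarte, J. M. Goethals and J. J. Seidel,
Spherical codes and designs,
Geom. Dedicata 6 (1977), 363--388.

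\bibitem{DS} P. Delsarte and J. J. Seidel,
Fisher type inequalities for Euclidean $t$-designs,
Linear Algebra Appl. 114/115 (1989), 213--230.

\bibitem{GN} A. Glazyrin and H. Nozaki,
Almost tight spherical $2e$-designs, arXiv:2611.41200.

\bibitem{H} D. G. Higman,
Coherent configurations I,
Geom. Dedicata 4 (1975), 1--32.

\bibitem{K} T. H. Koornwinder,
A note on the absolute bound for systems of lines,
Indag. Math. 38 (1976), 152--153.

\bibitem{LRS} D. G. Larman, C. A. Rogers and J. J. Seidel,
On two-distance sets in Euclidean space,
Bull. London Math. Soc. 9 (1977), 261--267.

\bibitem{M} H. M. M\"oller,
Lower bounds for the number of nodes in cubature formulae,
in: Numerische Integration, Birkh\"auser, 1979, 221--230.

\bibitem{NS} A. Neumaier and J. J. Seidel,
Discrete measures for spherical designs, eutactic stars and lattices,
Indag. Math. 50 (1988), 321--334.

\bibitem{S1} S. Suda,
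Coherent configurations and triply regular association schemes obtained
from spherical designs,
J. Combin. Theory Ser. A 117 (2010), 1178--1194; arXiv:0903.5169.

\bibitem{S2} S. Suda,
$Q$-polynomial coherent configurations, arXiv:2104.04225.

\end{thebibliography}

\noindent
Mathematics Subject Classification: 05E30, 05B30.

\noindent
Key words: Euclidean design, coherent configuration, spherical design,
interpolation polynomial.

\end{document}
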